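# Gradual defection from a mean field social optimum: convergence without contraction, and a counterexample to fictitious play

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmona, Dayanıklı, Delarue and Laurière proved that myopic players who defect from a mean field social optimum reach a $p$-partial equilibrium, provided the coupling or the horizon is small. We allow the deviators to revise their strategies with inertia, and remove the smallness condition for all Lasry–Lions monotone and all displacement monotone games in their model. For gradual defection we find the sharp bound on the revision rate. In the displacement monotone case a restriction on the speed of defection is necessary: we construct a smooth, strongly displacement monotone game in which fictitious play fails for every sequence of step sizes.

## 1. Setting and known results

We use the model of [1]. A player controls $dX_t=\alpha_t\,dt+\sigma\,dW_t$ in $\mathbb R^d$, where $\sigma\neq0$ and $X_0\sim\mu_0\in\mathcal P_2$. A *flow* is a continuous curve $(\mu_t)_{t\le T}$ in $(\mathcal P_2,W_2)$. Against a flow $\mu$, the player minimises
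$$
\mathbb E\Big[\int_0^T\big(\tfrac12|\alpha_t|^2+f(X_t,\mu_t)\big)dt+g(X_T,\mu_T)\Big].
$$
Let $\mathrm{BR}(\mu)$ be the law of the optimal trajectory on $C([0,T];\mathbb R^d)$. A path law acts as an environment through its marginals. Throughout, $\nabla=\nabla_x$, and we assume:

**(A1)** Each $c\in\{f,g\}$ is $C^1$ in $x$, and $\nabla c$ is Lipschitz in $(x,m)$. The Lions derivative $\partial_mc(x,m)(y)$ exists, has a jointly continuous version, and satisfies
$$
\|\partial_mc(x,\mathcal L Y)(Y)-\partial_mc(x',\mathcal LY')(Y')\|_2\le L(|x-x'|+\|Y-Y'\|_2).
$$

**(A2)** Either $f$ and $g$ are convex in $x$, or $\nabla f$ and $\nabla g$ are bounded.

(A1) is the standing assumption of [1]. (A2) is their Assumption 2.3, except that we drop its mean-reversion condition and take the gradient bound uniform in $m$. We consider Lasry–Lions monotonicity and displacement monotonicity [9], each imposed on both $c=f$ and $c=g$:
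$$
\int\big(c(x,m)-c(x,m')\big)(m-m')(dx)\ge0,\tag{LL}
$$
$$
\mathbb E\big[(\nabla c(Y,\mathcal LY)-\nabla c(Y',\mathcal LY'))\cdot(Y-Y')\big]\ge0.\tag{D}
$$
Neither condition implies the other.

Let $\nu$ be the path law of the social optimum. A *$p$-partial equilibrium* is a path law $P$ with $P=\mathrm{BR}((1-p)\nu+pP)$. For $p=1$ this is a Nash equilibrium. We study the following instance of the generic deviation algorithm of [1]:
$$
P^0=\nu,\qquad \mu^n=(1-p_n)\nu+p_nP^n,\qquad P^{n+1}=(1-\delta_n)P^n+\delta_n\mathrm{BR}(\mu^n).\tag{1}
$$
The proportion of deviators $p_n$ is nondecreasing, with limit $p_*\in(0,1]$. The revision rate $\delta_n\in[0,1]$ is the weight of the newest best response among the deviators.

**The theorem of [1].** The main theorem of [1] (Theorem 4.23, §4.2.2) treats $\delta_n\equiv1$ in the scalar model $f=x^2/2$, $g=(x-q\bar m)^2/2$, where $\bar m$ is the mean of $m$. It gives convergence to the $p_*$-partial equilibrium when $|q|(1-e^{-2T})/2<1$. Appendix D.5 of [1] extends this to general costs with bounded gradients and small coupling. Fictitious play is the case $p_n\equiv p_*$, $\delta_n=1/(n+2)$. Its convergence under monotonicity is expected, but not proved, in [1, §4.2.3].

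**Other results.** Fictitious play converges in potential games [2], with rates in the convex case [5]. Under (LL), convergence is proved for finite games in [3, 4]. The strongest result I know for non-potential games is due to Yu, Cheng, Liu and Zhao [6]. They obtain sublinear and linear rates on the torus under (LL) and a directional convexity condition.

Meynard [8] treats a variant that averages controls, for potential games. Under (D), Meynard [7] proves linear convergence of an extragradient method. That method takes gradient steps in the space of controls and does not use best responses. I know of no earlier convergence theorem or counterexample for processes of type (1) in general displacement monotone games.

## 2. Results

Write $\int\varphi\,d\ell=\int_0^T\varphi(t)\,dt+\varphi(T)$, and set
$$
c_t(x,m)=f\big(x,(1-p_*)\nu_t+p_*m\big)\quad(t<T),\qquad c_T(x,m)=g\big(x,(1-p_*)\nu_T+p_*m\big).
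$$
Choose bounded Borel functions $L_t$, $M_t$ and $\theta(t)$ such that:

- $\nabla c_t$ is $L_t$-Lipschitz in $m$ and $M_t$-Lipschitz in $x$;
- the player's value function satisfies $D_x^2u(t,x)\ge\theta(t)I$ in every environment.

Such a $\theta$ exists (§3), and $\theta=0$ is admissible for convex costs. Define
$$
\gamma(t)=\int_0^te^{-2\int_r^t\theta}dr,\qquad \kappa=\int L_t\gamma(t)\,d\ell,\qquad\Lambda=\int tM_t\,d\ell .
$$
Put $\lambda=0$ under (LL) and $\lambda=\Lambda/(1+\Lambda)$ under (D). For $\kappa\ge1$, put
$$
\delta_*=\frac{2(1-\lambda)}{1-2\lambda+\kappa^2}\in(0,1].
$$
Let $H$ denote relative entropy on path space, and let $t_n=\sum_{j<n}\delta_j$. "The data" means $d,T,\sigma,f,g,\nu,p_*$ and the functions just chosen.

**Theorem 1.** *Suppose $t_n\to\infty$. In each case below there is a unique $p_*$-partial equilibrium $P^*$, and $H(P^n|P^*)\to0$. In particular, $\sup_tW_2(P^n_t,P_t^*)\to0$.*

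**(a)** *$\kappa<1$.*

**(b)** *(LL) holds and $\limsup\delta_n<\bar\delta$, where $\bar\delta>0$ depends only on the data. If moreover $p_n\equiv p_*$, then*
$$
H(P^n|P^*)\le C\prod_{j<n}\big(1-\delta_j+C\delta_j^{5/4}\big).
$$
*For fictitious play this is $O(1/n)$.*

**(c)** *(D) or (LL) holds, $\kappa\ge1$, and*
$$
\sup_n\delta_n<\delta_*,\qquad p_0=0,\qquad p_{n+1}-p_n\le v_*\delta_n,
$$
*where $v_*>0$ depends only on the data and on $\sup_n\delta_n$. If moreover $p_N=p_*$, then $H(P^n|P^*)\le Ce^{-(t_n-t_N)/C}$ for $n\ge N$.*

Thus every displacement monotone game in this model, whatever its horizon and coupling, can be solved to accuracy $\epsilon$ by mixing $O(\log(1/\epsilon))$ best responses.

**Proposition 2 (sharpness).** *For all $\lambda\in[0,1)$ and $\kappa\ge1$ there is a game with these constants and $p_*=1$ that satisfies (D), and also (LL) if $\lambda=0$, and has the following property. For every constant revision rate $\delta\in[\delta_*,1]$ and every $v>0$, some schedule with $p_0=0$ and $p_{n+1}-p_n\le v\delta$ makes (1) fail to converge to the equilibrium.*

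Taking $\kappa=1$ shows that the constant in (a) is also sharp. The next theorem shows that the bound on the speed of defection in (c) cannot be dropped.

**Theorem 3 (failure of fictitious play).** *Identify $\mathbb R^2$ with $\mathbb C$. Take $\sigma=1$, $X_0=0$, $T=\varepsilon^{-2}$, $f=0$ and*
$$
g(x,m)=\int\Big(\tfrac12|x-(1+i)y|^2+\tfrac12|y-6|^2+\tfrac{\varepsilon^2}2|x|^2-\varepsilon e^{-|x-y|^2/2}\Big)m(dy).
$$
*For all small $\varepsilon>0$, this game satisfies (A1) and (A2), has a unique social optimum, and satisfies (D) with lower bound $\varepsilon^2\mathbb E|Y-Y'|^2$.*

*Let $p_n\equiv p\in[1-\varepsilon^2,1]$, and let $(\delta_n)$ be any sequence in $[0,1]$. Then the mean of $\mu_T^n$ has modulus at least $1$ for all $n$. At the $p$-partial equilibrium, the terminal mean of the population has modulus at most $1/2$.*

Since $(\delta_n)$ is arbitrary, adaptive step sizes and line searches fail too.

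**What is new.** The main new results are Theorem 1(c), its sharpness, and Theorem 3.

Part (a) contains the theorem of [1]. In their scalar model one can take $\theta\equiv1$, which gives $\kappa=p_*|q|(1-e^{-2T})/2$. That model satisfies (LL) for $q\le0$, so (b) and (c) cover all negative $q$.

Part (b) proves the fictitious play statement expected in [1] under (LL), while Theorem 3 disproves it under (D). As in [3, 4, 6], the proof of (b) uses exploitability as a Lyapunov function. Its new features are the moving proportion $p_n$ and the weak hypotheses: the state space is $\mathbb R^d$, the costs may grow quadratically, and the Lipschitz bounds are only in $W_2$.

The constants $\bar\delta$ and $v_*$ are not optimised. The proofs use the quadratic control cost and the non-degenerate noise of [1]. Following the equilibrium as $p$ increases is in the spirit of Harsanyi's tracing procedure [15].

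## 3. Best responses

Dividing states by $\sigma$ and costs by $\sigma^2$ preserves the hypotheses and the constants $\kappa,\lambda$. So we take $\sigma=1$. The letter $C$ denotes constants depending only on the data. We write $\langle\varphi,\zeta\rangle=\int\varphi\,d\zeta$, and $\|\zeta\|_{TV}$ for the total mass of $|\zeta|$.

### Reduction

Properties (A1), (A2), (LL) and (D) pass from a cost $c$ to $(x,m)\mapsto c(x,(1-p)m_0+pm)$, with the same constants. For (A2) and (LL) this is immediate. For (A1) and (D), replace $Y$ and $Y'$ by one common variable of law $m_0$ on an independent event of probability $1-p$. Letting $p\to0$ with deterministic $Y,Y'$ shows that (D) implies convexity in $x$.

For a flow $m$ and a path $\omega$, put
$$
F_m(\omega)=\int c_t(\omega_t,m_t)\,d\ell,\qquad J(\alpha;m)=\tfrac12\|\alpha\|^2+\mathbb EF_m(X^\alpha),
$$
where $\|\alpha\|^2=\mathbb E\int_0^T|\alpha_t|^2dt$. Let $B(m)$ be the optimal path law for $J(\cdot\,;m)$. With $\pi_sP=(1-s)\nu+sP$ and $s_n=p_n/p_*\uparrow1$, the process (1) becomes
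$$
P^{n+1}=(1-\delta_n)P^n+\delta_nB(m^n),\qquad m^n=\pi_{s_n}P^n.
$$
The $p_*$-partial equilibria are the fixed points of $B$.

The *$s$-game* has costs $c_t^s(x,m)=c_t(x,(1-s)\nu_t+sm)$ and best response $B\circ\pi_s$. It inherits our hypotheses, with the same $L,L_t,M_t,\theta$.

Define a pseudometric on flows by $\mathsf d(m,m')^2=\int L_tW_2(m_t,m_t')^2d\ell$. The function $c_t(\cdot,m_t)-c_t(\cdot,m'_t)$ is $L_tW_2(m_t,m_t')$-Lipschitz, so
$$
|\langle F_m-F_{m'},P-P'\rangle|\le\mathsf d(m,m')\,\mathsf d(P,P').\tag{2}
$$
The function $\mathsf d^2$ is jointly convex under mixtures. In particular,
$$
\mathsf d(\pi_sP,\pi_sP')\le\sqrt s\,\mathsf d(P,P'),\qquad \mathsf d(\pi_sP,\pi_{s'}P)\le\sqrt{|s-s'|}\,\mathsf d(\nu,P).\tag{3}
$$

### Two classical facts

Let $R$ be the law of $X_0+W$. Let $\mathcal K$ be the convex set of path laws $P$ with $P_0=\mu_0$ and $H(P|R)<\infty$.

**(F1)** (Föllmer; see [11].) Every square-integrable control, on any filtered space, satisfies $H(\mathcal LX^\alpha|R)\le\frac12\|\alpha\|^2$. Every $P\in\mathcal K$ is the law of $X^\alpha$ for a control, on a suitable filtered space, that achieves equality. This control is the *Föllmer drift* of $P$.

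**(F2)** (Logarithmic transformation and verification; see [12].) The value function is
$$
u(t,x)=-\log\mathbb E\exp\Big(-\int_{[t,T]}c_r(x+W_{r-t},m_r)\,\ell(dr)\Big).
$$
The optimal feedback is $-\nabla u$, and $dB(m)/dR=e^{-F_m}/\mathbb E_R[e^{-F_m}|\omega_0]$. On any filtered space,
$$
J(\alpha;m)-\min J(\cdot\,;m)=\tfrac12\mathbb E\int_0^T|\alpha_t+\nabla u(t,X_t^\alpha)|^2dt .
$$

The Hessian $D_x^2u$ is bounded uniformly in $m$. Indeed, differentiating the formula for $u$ expresses it as the mean Hessian of the cost minus the covariance of its gradient, both under the tilted measure. This gives an upper bound, and also a lower bound when the gradients are bounded. When the costs are convex, $u$ is convex, being the infimum over controls of a jointly convex function.

By (F1), $\nu$, $B(m)$ and all $P^n$ belong to $\mathcal K$. Put $I_m(P)=H(P|R)+\langle F_m,P\rangle$. The formula for the density of $B(m)$ gives
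$$
I_m(P)-I_m(B(m))=H(P|B(m))\qquad(P\in\mathcal K).\tag{4}
$$
By (F1), $I_m(B(m))=\min J(\cdot\,;m)$.

### Stability

The next lemma uses the coupling argument of [11, 13] and the duality of [14].

**Lemma 4.** *Let $m,m',m''$ be flows and let $P\in\mathcal K$.*

1. *Let $\alpha$ be the Föllmer drift of $P$. Let $\hat X$ be the optimal trajectory against $m$ with the same initial state and noise. Then $\mathbb E|X_t^\alpha-\hat X_t|^2\le2\gamma(t)H(P|B(m))$. Hence $\mathsf d(P,B(m))^2\le2\kappa H(P|B(m))$.*
2. *We have $\mathsf d(B(m),B(m'))\le\kappa\,\mathsf d(m,m')$ and $H(B(m')|B(m))\le\kappa\,\mathsf d(m,m')^2$.*
3. *Take expectations and norms under $B(m)$, and put $\Pi h=h-\mathbb E[h|\omega_0]$. Then $\|\Pi(F_{m'}-F_{m''})\|_2\le\sqrt\kappa\,\mathsf d(m',m'')$. If $\mathsf d(m,m')\le1$, then $\rho=\frac{dB(m')}{dB(m)}-1$ satisfies*
$$
\|\rho\|_3\le C\,\mathsf d(m,m'),\qquad\|\rho+\Pi(F_{m'}-F_m)\|_2\le C\,\mathsf d(m,m')^2.
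$$

*Proof.* 1. Put $V=X^\alpha-\hat X$ and $b_t=\alpha_t+\nabla u(t,X_t^\alpha)$. Then $V_0=0$ and $\frac d{dt}|V_t|\le-\theta(t)|V_t|+|b_t|$ almost everywhere. Hence $|V_t|^2\le\gamma(t)\int_0^T|b_r|^2dr$. By (F2) and (4), $\|b\|^2=2H(P|B(m))$.

2. Write $B=B(m)$ and $B'=B(m')$. Part 1 and (4) give
$$
\mathsf d(B,B')^2\le\kappa\big[H(B'|B)+H(B|B')\big],\qquad H(B'|B)+H(B|B')=\langle F_m-F_{m'},B'-B\rangle.\tag{5}
$$
Both claims follow from (2).

3. Put $h=F_{m'}-F_{m''}$, $a=\mathsf d(m',m'')$ and $\xi=\Pi h$. The conditional law $B^x$ of $B(m)$ given $\omega_0=x$ is the best response started at $x$. Part 1 applies to it with the same $\kappa$.

For real $z$, let $Q$ be the probability measure proportional to $e^{zh}B^x$. It has finite entropy, because $h$ is Lipschitz and $F_m$ has quadratic growth and is bounded below by $-C_m(1+\|\omega\|_\infty)$. By (2) and part 1,
$$
\log\mathbb E_{B^x}e^{z\xi}=z\langle h,Q-B^x\rangle-H(Q|B^x)\le|z|a\sqrt{2\kappa H(Q|B^x)}-H(Q|B^x)\le\tfrac12\kappa a^2z^2 .
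$$
So $\xi$ is conditionally sub-Gaussian, and $\|\xi\|_2^2\le\kappa a^2$.

Now take $m''=m$. Then $1+\rho=e^{-\xi}/\mathbb E[e^{-\xi}|\omega_0]$, and the denominator lies in $[1,e^{\kappa a^2/2}]$. The last two bounds follow from $|e^{-\xi}-1+\xi|\le\xi^2e^{|\xi|}$ and sub-Gaussian moment bounds. ∎

We will use an elementary fact. If $x_n\ge0$, $b\in(0,1]$ and $t_n\to\infty$, then
$$
x_{n+1}\le(1-b\delta_n)x_n+\delta_n\,o(1)\quad\Longrightarrow\quad x_n\to0.\tag{6}
$$
If $P^*=B(P^*)$, then convexity of entropy, Lemma 4(2) and (3) give
$$
H(P^{n+1}|P^*)\le(1-\delta_n)H(P^n|P^*)+C\delta_n\big(\mathsf d(P^n,P^*)^2+1-s_n\big).\tag{7}
$$
Also $H(\nu|P^*)<\infty$ by (4). Thus convergence in $\mathsf d$ implies convergence in entropy. By Lemma 4(1), this implies uniform convergence of the marginals in $W_2$.

### Proof of Theorem 1(a)

By Lemma 4, $B$ contracts $\mathsf d$, and $\sup_tW_2(B(m)_t,B(m')_t)\le C\mathsf d(m,m')$. So the flows of the Picard iterates converge uniformly to a flow $m$, and $P^*=B(m)$ is a fixed point. Two fixed points are at $\mathsf d$-distance zero, so they coincide by Lemma 4(2).

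For $x_n=\mathsf d(P^n,P^*)$, convexity gives
$$
x_{n+1}^2\le(1-\delta_n)x_n^2+\delta_n\kappa^2\big(x_n+C\sqrt{1-s_n}\big)^2\le\Big(1-\frac{1-\kappa^2}2\delta_n\Big)x_n^2+C\delta_n(1-s_n).
$$
Conclude with (6) and (7). ∎

## 4. Proof of Theorem 1(b)

A mixing step of size $\delta$ can move a measure by order $\sqrt\delta$ in $W_2$. The bound (2) alone therefore gives an error of the same order as the gain from the step. The next lemma uses monotonicity to improve it.

Under (A1), a cost $c$ has a flat derivative with $\nabla_y\frac{\delta c}{\delta m}=\partial_mc$ [10, Proposition 5.51]. Normalise it to vanish at $y=0$. For signed measures $\xi,\zeta$ of mass zero with finite second moments, put
$$
K_m(\xi,\zeta)=\iint\frac{\delta c}{\delta m}(x,m)(y)\,\xi(dx)\,\zeta(dy).
$$

**Lemma 5.** *Let $c$ satisfy (A1) and (LL). Let $a,b,b'\in\mathcal P_2$, and let $m$ be a mixture of $a$ and $b$. Put $w=W_2(a,b)$ and $w'=W_2(b,b')$. Then*
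$$
|K_m(b-b',b-a)|\le11L\,(w+w')^{3/2}(w')^{1/2}.
$$

*Proof.* First, $y\mapsto\partial_mc(x,m)(y)$ is $L$-Lipschitz. To see this, apply (A1) to variables that equal $y$ and $y'$ on an event of probability $\epsilon$, and otherwise coincide and have conditional law $m$. Divide by $\sqrt\epsilon$ and let $\epsilon\to0$. Together with (A1), this shows that the flat derivative has quadratic growth in $(x,y)$, locally uniformly in $m$. So $K_m(\xi,\zeta)$ is continuous in $m$.

The field $\partial_mc(x',m)-\partial_mc(x,m)$ is $2L$-Lipschitz and has $L^2(m)$ norm at most $L|x-x'|$. For any $\tilde m$, its $L^2(\tilde m)$ norm is therefore at most $L|x-x'|+2LW_2(m,\tilde m)$. Integrate along a $W_2$-geodesic from $b_0$ to $b_1$, and then integrate $(x,x')$ against an optimal coupling of $a_0$ and $a_1$. This gives
$$
|K_m(a_1-a_0,b_1-b_0)|\le L\,W_2(b_0,b_1)\big[W_2(a_0,a_1)+2W_2(m,b_0)+2W_2(b_0,b_1)\big].
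$$
Take $\xi=b-b'$ and $\zeta=b-a$. Since $W_2(m,b)\le w$,
$$
|K_m(\zeta,\xi)|,\ |K_m(\xi,\xi)|\le3Lw'(w+w'),\qquad|K_m(\zeta,\zeta)|\le5Lw^2 .
$$

Apply (LL) to $(1-\epsilon)m+\epsilon b_0$ and $(1-\epsilon)m+\epsilon b_1$, for arbitrary $b_0,b_1$. Divide by $\epsilon^2$ and let $\epsilon\to0$. This shows that the symmetric part of $K_m$ is positive semidefinite. By Cauchy–Schwarz,
$$
|K_m(\xi,\zeta)|\le|K_m(\zeta,\xi)|+2\sqrt{K_m(\xi,\xi)K_m(\zeta,\zeta)}.
$$
The claim follows because $3+2\sqrt{15}<11$. ∎

Define the exploitability $\mathcal E(P)=H(P|B(P))=I_P(P)-\min I_P$.

**Lemma 6.** *Assume (LL). Let $P,Q\in\mathcal K$ and $\delta\in[0,1]$. Put $\mathcal E=\mathcal E(P)$ and $\chi=H(Q|B(P))$. Then*
$$
\mathcal E\big((1-\delta)P+\delta Q\big)\le(1-\delta)\mathcal E+\delta\chi+C\delta(\mathcal E+\chi)^{3/4}(\delta\mathcal E+\chi)^{1/4}.
$$

*Proof.* We may assume $\delta>0$. Put $P'=(1-\delta)P+\delta Q$, $B=B(P)$, $B'=B(P')$ and $h=F_{P'}-F_P$. By (4),
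$$
\mathcal E(P')=H(P'|B)-H(B'|B)+\langle h,P'-Q\rangle+\langle h,Q-B'\rangle .
$$
The first term is at most $(1-\delta)\mathcal E+\delta\chi$, and the second is nonpositive. The third is nonpositive by (LL), since $P'-Q=-\frac{1-\delta}\delta(P'-P)$. The fourth equals
$$
\delta\int\!\!\int_0^1K_{P_t+r\delta(Q_t-P_t)}(Q_t-B_t',\,Q_t-P_t)\,dr\,d\ell ,
$$
where $K$ is formed from $c_t$.

Lemma 4 gives $W_2(P_t,Q_t)^2\le C(\mathcal E+\chi)$ and $H(B'|B)\le\kappa\delta\,\mathsf d(P,Q)^2\le C\delta(\mathcal E+\chi)$. Hence $W_2(Q_t,B'_t)^2\le C(\delta\mathcal E+\chi)$. Now apply Lemma 5. ∎

**Existence and uniqueness.** With $Q=B(P)$, Lemma 6 reads
$$
\mathcal E\big((1-\delta)P+\delta B(P)\big)\le(1-\delta+C\delta^{5/4})\,\mathcal E(P).\tag{8}
$$
Iterate this step with a small fixed $\delta$, so that $\mathcal E$ decays geometrically. Since $\sup_tW_2(P_t,B(P)_t)^2\le C\mathcal E(P)$, the flows of the iterates converge uniformly to a flow $m$. By Lemma 4, $B(m)$ has marginals $m$. So $P^*=B(m)$ is a fixed point. By (4) and (LL), every $P\in\mathcal K$ satisfies
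$$
H(P|P^*)=I_{P^*}(P)-I_{P^*}(P^*)\le I_P(P)-I_P(P^*)\le\mathcal E(P).\tag{9}
$$
This proves uniqueness. When $p_n\equiv p_*$, (8) and (9) give the stated rate.

**General schedules.** Put $\mathcal E_n=\mathcal E(P^n)$ and $\chi_n=H(B(m^n)|B(P^n))$. Lemma 4, (3) and (9) give
$$
\chi_n\le\kappa(1-s_n)\,\mathsf d(\nu,P^n)^2\le C(1-s_n)(1+\mathcal E_n).
$$
Lemma 6 and Young's inequality give a constant $C_1>0$ such that
$$
\mathcal E_{n+1}\le\big(1-\tfrac34\delta_n+C_1\delta_n^2\big)\mathcal E_n+C\delta_n\chi_n .
$$
Take $\bar\delta=1/(4C_1)$. For large $n$ we obtain $\mathcal E_{n+1}\le(1-\delta_n/4)\mathcal E_n+C\delta_n(1-s_n)$. Conclude with (6) and (9). ∎

## 5. Proof of Theorem 1(c)

### 5.1. The branch of equilibria

**Lemma 7.** *Under (D) or (LL), the $s$-game has a unique equilibrium $P^{(s)}$ for each $s\in[0,1]$. Moreover,*
$$
\mathsf d(\nu,P^{(s)})\le C,\qquad\mathsf d(P^{(s)},P^{(s')})\le C\sqrt{|s-s'|}.
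$$

*Proof.* We prove existence, uniqueness and the estimate
$$
\mathsf d(P^{(s)},P^{(s')})\le C\,\mathsf d(\pi_sP^{(s)},\pi_{s'}P^{(s)}).\tag{10}
$$
By (3), the case $s=0$ of (10) gives the first bound. The general case then gives the second.

Under (LL), existence and uniqueness follow from §4 applied to the $s$-game. Write $P=P^{(s)}$ and $P'=P^{(s')}$. By (5) and (LL),
$$
\mathsf d(P,P')^2\le\kappa\langle F_{\pi_sP}-F_{\pi_{s'}P'},P'-P\rangle\le\kappa\langle F_{\pi_sP}-F_{\pi_{s'}P},P'-P\rangle .
$$
Then (2) gives (10).

Under (D), we use the standard monotone operator argument (compare [7]). On the Hilbert space of controls over a fixed filtered space, define $A_s$ by
$$
(A_s\alpha,\beta)=(\alpha,\beta)+\int\mathbb E\Big[\nabla c_t^s(X_t^\alpha,\mathcal LX_t^\alpha)\cdot\int_0^t\beta_r\,dr\Big]d\ell .
$$
The costs are convex in $x$, so the zeros of $A_s$ are exactly the equilibrium controls. The operator is Lipschitz and, by (D), $1$-strongly monotone. So it has a unique zero $\alpha^s$, and
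$$
\|\alpha^s-\alpha^{s'}\|\le\|A_{s'}\alpha^s-A_s\alpha^s\|\le C\,\mathsf d(\pi_sP^{(s)},\pi_{s'}P^{(s)}).
$$
This implies (10). ∎

### 5.2. From displacements to mixtures

Condition (D) concerns moving players, whereas (1) mixes populations. The next lemma connects the two near an equilibrium.

**Lemma 8.** *Assume (D) or (LL), and fix $s\in[0,1]$. Put $\hat P=P^{(s)}$. If $P\in\mathcal K$ and $H:=H(P|\hat P)\le1$, then*
$$
\langle F_{\pi_sP}-F_{\pi_s\hat P},\,P-\hat P\rangle\ge-2\lambda H-CH^{5/4}.
$$

*Proof.* Under (LL) the left side is nonnegative. Assume (D).

*Step 1: an inequality at a fixed time.* Let $c=c_t^s$ and let $Y,V\in L^2$. For $r\in[0,1]$ put $m_r=\mathcal L(Y+rV)$. Set
$$
v=\|V\|_2,\qquad\Delta=\sup_{r,r'}\|m_r-m_{r'}\|_{TV},\qquad h=c(\cdot,m_1)-c(\cdot,m_0),
$$
$$
S=\mathbb E\big[c(Y+V,m_0)-c(Y,m_0)-\nabla c(Y,m_0)\cdot V\big].
$$
We claim that
$$
\tfrac12\langle h,m_1-m_0\rangle\ge-S-Cv^2\sqrt\Delta.\tag{11}
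$$
If $\Delta=0$, this holds because $S\ge0$. So assume $\Delta>0$, which forces $v>0$.

Put $h_r(x)=\frac d{dr}c(x,m_r)=\mathbb E[\partial_mc(x,m_r)(Y+rV)\cdot V]$. Then $h=\int_0^1h_r\,dr$, and (A1) gives $\|h_r-h\|_\infty\le Lv^2$. By the chain rule and (D),
$$
\frac d{dr}\mathbb E\,c(Y+rV,m_r)=\mathbb E[\nabla c(Y+rV,m_r)\cdot V]+\langle h_r,m_r\rangle\ge\mathbb E[\nabla c(Y,m_0)\cdot V]+\langle h_r,m_r\rangle .
$$
Integrating over $r$ gives $S+\int_0^1\langle h_r,m_1-m_r\rangle\,dr\ge0$. Replacing $h_r$ by $h$ changes the integral by at most $Lv^2\Delta$.

Put $\zeta_r=m_r-(1-r)m_0-rm_1$, so that $m_1-m_r=(1-r)(m_1-m_0)-\zeta_r$. We obtain
$$
S+\tfrac12\langle h,m_1-m_0\rangle\ge-Lv^2\Delta-\sup_r|\langle h,\zeta_r\rangle| .
$$

We have $\|\zeta_r\|_{TV}\le\Delta$. By Taylor's formula, $|\langle\varphi,\zeta_r\rangle|\le\|D^2\varphi\|_\infty v^2$ for smooth $\varphi$. The function $h$ is $Cv$-Lipschitz. So its convolution $\varphi$ with $N(0,\epsilon^2I)$ satisfies $\|h-\varphi\|_\infty\le Cv\epsilon$ and $\|D^2\varphi\|_\infty\le Cv/\epsilon$. Therefore
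$$
|\langle h,\zeta_r\rangle|\le Cv\,(\epsilon\Delta+v^2/\epsilon).
$$
Choose $\epsilon=v/\sqrt\Delta$. Since $\Delta\le2$, this proves (11).

*Step 2: application to paths.* Write $J=J(\cdot\,;\pi_s\hat P)$. Let $\alpha$ be the Föllmer drift of $P$. On the same space, let $\hat\alpha$ and $\hat X$ be the optimal control and trajectory for $J$. Then $J(\alpha)-J(\hat\alpha)=H$.

Apply (11) at each time $t$ with $Y=\hat X_t$ and $V=X_t^\alpha-\hat X_t$. Denote the resulting quantities by $S_t,v_t,\Delta_t$. Lemma 4(1) gives $v_t^2\le CH$.

The interpolated trajectory is driven by $\alpha^r=(1-r)\hat\alpha+r\alpha$. By (4), (F1) and convexity of $J$,
$$
H(\mathcal LX^{\alpha^r}|\hat P)\le J(\alpha^r)-J(\hat\alpha)\le H.
$$
Pinsker's inequality gives $\Delta_t\le2\sqrt{2H}$. So the error in (11) is at most $CH^{5/4}$.

Put $\bar S=\int S_t\,d\ell$. The first variation of $J$ vanishes at $\hat\alpha$, so
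$$
H=\tfrac12\|\alpha-\hat\alpha\|^2+\bar S .
$$
Also $S_t\le\frac12M_tv_t^2\le\frac12tM_t\|\alpha-\hat\alpha\|^2$. Hence $\bar S\le\Lambda(H-\bar S)$, that is, $\bar S\le\lambda H$. Integrating (11) against $\ell$ finishes the proof. ∎

### 5.3. Contraction over a block of steps

Since $\sup_n\delta_n<\delta_*$, there is $\beta\in(0,\frac12]$ such that, for all $n$,
$$
(1-\delta_n)^2+2\lambda\delta_n(1-\delta_n)+\kappa^2\delta_n^2\le1-2\beta\delta_n.\tag{12}
$$
For the rest of §5, constants may also depend on $\beta$.

**Lemma 9.** *There are constants $\tau,\eta,r_0,C_2>0$ with the following property. Suppose that $0<r\le r_0$ and*
$$
\tau\le t_l-t_k\le\tau+1,\qquad\mathsf d(P^k,P^{(s_k)})\le r,\qquad s_l-s_k\le\eta^2r^2.
$$
*Then $\mathsf d(P^l,P^{(s_l)})\le r/2$, and $\mathsf d(P^n,P^{(s_k)})\le C_2r$ for $k\le n\le l$.*

*Proof.* We will choose $\tau$ first, then $\eta\le1$, then $r_0$. Constants $C$ do not depend on these choices, while constants $C_\tau$ may depend on $\tau$. We take $r_0$ small enough that each bound $C_\tau r$ or $C_\tau r^2$ below is at most $1$.

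Put $s=s_k$, $\hat P=P^{(s)}$ and $\hat m=\pi_s\hat P$, so that $\hat P=B(\hat m)$. Norms, inner products and $\Pi$ refer to $\hat P$.

*A rough bound.* Let $x_n=\mathsf d(P^n,\hat P)$. By (3) and Lemma 7, $\mathsf d(m^n,\hat m)\le x_n+Cr$. Hence
$$
x_{n+1}^2\le x_n^2+\delta_n\kappa^2(x_n+Cr)^2 .
$$
Gronwall's lemma gives
$$
x_n+\mathsf d(m^n,\hat m)\le C_\tau r\qquad(k\le n\le l).\tag{13}
$$
This proves the second assertion.

*Replacing the old population.* Define $Q^k=\hat P$ and $Q^{n+1}=(1-\delta_n)Q^n+\delta_nB(m^n)$. The mixtures $P^n$ and $Q^n$ differ only in their initial components, $P^k$ and $\hat P$. These have weight
$$
w_n=\prod_{j=k}^{n-1}(1-\delta_j)\le e^{-(t_n-t_k)}.
$$
Convexity of $\mathsf d^2$, (3) and (13) give
$$
\mathsf d(P^n,Q^n)\le r\sqrt{w_n},\qquad\mathsf d(m^n,\pi_sQ^n)\le r\sqrt{w_n}+C\eta r.\tag{14}
$$

Put $\rho_n=dQ^n/d\hat P-1$ and $\xi_n=\Pi(F_{\pi_sQ^n}-F_{\hat m})$. By Lemma 4(3), (13) and (14), we have $\|\rho_n\|_3\le C_\tau r$ and
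$$
\rho_{n+1}=(1-\delta_n)\rho_n-\delta_n\xi_n+\delta_nE_n,\qquad\|E_n\|_2^2\le r^2\big(Cw_n+C\eta^2+C_\tau r^2\big).\tag{15}
$$

*The energy estimate.* For $z\ge-1$ we have $(1+z)\log(1+z)-z\le\frac12z^2+\frac12|z|^3$. Hence
$$
2H(Q^n|\hat P)\le\|\rho_n\|_2^2+C_\tau r^3\le C_\tau r^2.
$$
The laws $Q^n$ and $\hat P$ have the same initial marginal, so $(\rho_n,\xi_n)=\langle F_{\pi_sQ^n}-F_{\hat m},Q^n-\hat P\rangle$. Lemma 8 therefore gives
$$
(\rho_n,\xi_n)\ge-\lambda\|\rho_n\|_2^2-C_\tau r^{5/2}.
$$
Lemma 4 gives
$$
\|\xi_n\|_2^2\le\kappa\,\mathsf d(Q^n,\hat P)^2\le2\kappa^2H(Q^n|\hat P)\le\kappa^2\|\rho_n\|_2^2+C_\tau r^3.
$$
Combining these two bounds with (12),
$$
\|(1-\delta_n)\rho_n-\delta_n\xi_n\|_2^2\le(1-2\beta\delta_n)\|\rho_n\|_2^2+C_\tau\delta_nr^{5/2}.
$$
Now use (15) and the inequality $\|a+\delta E\|^2\le(1+\beta\delta)\|a\|^2+(2\delta/\beta)\|E\|^2$. For a constant $C_0$ independent of $\tau$ and $\eta$,
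$$
\|\rho_{n+1}\|_2^2\le(1-\beta\delta_n)\|\rho_n\|_2^2+\delta_nr^2\big(C_0w_n+C\eta^2+C_\tau\sqrt r\big).
$$
Put $y_n=\|\rho_n\|_2^2+2C_0r^2w_n$. Since $w_{n+1}=(1-\delta_n)w_n$ and $\beta\le\frac12$,
$$
y_{n+1}\le(1-\beta\delta_n)y_n+\delta_nr^2\big(C\eta^2+C_\tau\sqrt r\big).
$$
As $y_k=2C_0r^2$, it follows that $\|\rho_l\|_2^2\le r^2(Ce^{-\beta\tau}+C\eta^2+C_\tau\sqrt r)$.

Finally, use (14), Lemma 4(1), the bound $H(Q^l|\hat P)\le\|\rho_l\|_2^2$ and Lemma 7:
$$
\mathsf d(P^l,P^{(s_l)})\le r\sqrt{w_l}+\sqrt{2\kappa}\,\|\rho_l\|_2+C\eta r\le r\big(Ce^{-\beta\tau/2}+C\eta+C_\tau r^{1/4}\big).
$$
Choose $\tau$, $\eta$ and $r_0$ in that order, so that each term in the last bracket is at most $1/6$. ∎

### 5.4. End of the proof

Put $v=v_*/p_*$, so that $s_l-s_k\le v(t_l-t_k)$ and $s_0=0$.

*Reaching the branch.* We have $P^{(0)}=B(\nu)$. Let $x_n=\mathsf d(P^n,P^{(0)})$. Since $P^0=\nu$, we have $\mathsf d(m^n,\nu)\le\sqrt{s_n}(x_n+x_0)$. As long as $s_n\le\bar s\le1/(4\kappa^2)$, Lemma 4(2) gives
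$$
x_{n+1}^2\le(1-\delta_n/2)x_n^2+2\delta_n\kappa^2\bar s\,x_0^2,\qquad\text{so}\qquad x_n^2\le\big(e^{-t_n/2}+4\kappa^2\bar s\big)x_0^2 .
$$
Let $k_0$ be the first index with $t_{k_0}\ge\tau_0$, and take $\bar s=v(\tau_0+1)$. Choose $\tau_0$ large and then $v$ small. By Lemma 7, we obtain $\mathsf d(P^{k_0},P^{(s_{k_0})})\le r_0$. We also require $v(\tau+1)\le\eta^2r_0^2$. This fixes $v_*$.

*Following the branch.* Let $k_{j+1}$ be the first index with $t_{k_{j+1}}\ge t_{k_j}+\tau$. Put
$$
a_j=\mathsf d(P^{k_j},P^{(s_{k_j})}),\qquad b_j=\eta^{-1}(s_{k_{j+1}}-s_{k_j})^{1/2}\le r_0.
$$
By induction, Lemma 9 gives $a_j\le r_0$ and $a_{j+1}\le\frac12\max(a_j,b_j)$. Since $s_n$ converges, $b_j\to0$, and therefore $a_j\to0$. The second assertion of Lemma 9 and Lemma 7 give $\mathsf d(P^n,P^{(1)})\to0$. By (7), $H(P^n|P^{(1)})\to0$.

These estimates also bound $\mathsf d(P^n,P^{(1)})$, and hence $H(P^n|P^{(1)})$, by a constant for all $n$. If $s_N=1$, then $b_j=0$ once $k_j\ge N$, so $a_j$ at least halves in each later block. Together with (7), this gives the exponential rate. ∎

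## 6. Proof of Proposition 2

Work in $\mathbb C$ with $T=\sigma=1$, $X_0=0$ and $f=0$. Put
$$
A=\frac\lambda{1-\lambda},\qquad\zeta=\lambda+i\sqrt{\kappa^2-\lambda^2},
$$
$$
g(x,m)=\tfrac A2|x|^2-(1+A)\,x\cdot(\zeta\bar m)+(1+A)|\bar m-1|^2 .
$$
Since $(1+A)\lambda=A$, the left side of (D) equals $A(\mathbb E|V|^2-|\mathbb EV|^2)\ge0$, where $V=Y-Y'$. If $\lambda=0$, then (LL) holds with equality.

The Riccati equation gives $\theta(t)=A/(1+A(1-t))$, so $\gamma(1)=1/(1+A)$. Also $L_1=(1+A)\kappa$ and $\Lambda=A$. So the game has the prescribed constants.

The terminal mean of the best response to $m$ is $\zeta\bar m_T$. The equilibrium therefore has terminal mean $0$. The terminal mean of the social optimum minimises $\frac{1-A}2|z|^2+(1+A)|z-1|^2$, so it equals $z_0=2(1+A)/(3+A)\ne0$. The terminal mean $z_n$ of $P^n$ satisfies
$$
z_{n+1}=(1-\delta)z_n+\delta\zeta\big((1-p_n)z_0+p_nz_n\big).
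$$
For $\delta\ge\delta_*$, we have
$$
|1-\delta+\delta\zeta|^2=1-2\delta(1-\lambda)+\delta^2(1-2\lambda+\kappa^2)\ge1 .
$$

Fix $N\ge2$ with $Nv\delta>1$, and put $p_n=1$ for $n\ge N$. Then $|z_n|\ge|z_N|$ for $n\ge N$. The number $z_N$ is a polynomial in $(p_1,\dots,p_{N-1})$. It is not the zero polynomial, because its value at $(1,\dots,1)$ is $(1-\delta+\delta\zeta)^Nz_0$. The schedules with $0<p_{n+1}-p_n<v\delta$ for $n<N$ form a nonempty open set. For almost all of them, $z_N\ne0$. ∎

## 7. Proof of Theorem 3

Without the terms in $\varepsilon$, small steps rotate the mean along a circle, and the population trails behind the newest best response. The short-range attraction to this trail pushes the mean outward at order $\varepsilon$. The damping is only of order $\varepsilon^2$. Large steps overshoot the circle and also move the mean outward.

**Step 1: the hypotheses.** Put $\psi(x)=e^{-|x|^2/2}$, so that $|\nabla\psi|\le1$ and $\|D^2\psi\|\le1$. The integrand defining $g$ has bounded second derivatives and is jointly convex for small $\varepsilon$. Hence (A1) and (A2) hold. The social cost is continuous and strongly convex in the control, so it has a unique minimiser.

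Let $V=Y-Y'$, and let $\tilde V$ be an independent copy. Since $\nabla\psi$ is odd, symmetrisation shows that the left side of (D) is at least
$$
(1+\varepsilon^2)\mathbb E|V|^2-|\mathbb EV|^2-\tfrac\varepsilon2\mathbb E|V-\tilde V|^2=\varepsilon^2\mathbb E|V|^2+(1-\varepsilon)\mathbb E|V-\mathbb EV|^2 .
$$

The social cost splits into a function of $\alpha-\mathbb E\alpha$ and a function of $\mathbb E\alpha$. For a given terminal mean $z$, the minimum of the latter is $(\varepsilon^2+\frac12)|z|^2+\frac12|z-6|^2$. So $\nu_T$ has mean $z_0=3/(1+\varepsilon^2)\in[2,3]$.

**Step 2: the recursion for the mean.** From now on, $\mu^n$ and $\nu$ denote terminal marginals. Let $z_n$ be the mean of $\mu^n$, and let $b^n$ be the terminal law of the best response. Then
$$
\mu^{n+1}=(1-\delta_n)\mu^n+\delta_n\big((1-p)\nu+p\,b^n\big).\tag{16}
$$
Put $a=1/(1+2\varepsilon^2)$. By (F2), the density of $b^n$ is proportional to
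$$
\exp\Big(-\frac{|x|^2}{2a}+x\cdot(1+i)z_n+\varepsilon\,\psi*\mu^n(x)\Big).\tag{17}
$$
Integration by parts shows that its mean is $a(1+i)z_n+a\varepsilon G_n$, where
$$
G_n=\iint\nabla\psi(x-y)\,b^n(dx)\,\mu^n(dy),\qquad|G_n|\le1.
$$
Since $1-p\le\varepsilon^2$ and $1-pa\le3\varepsilon^2$,
$$
z_{n+1}=(1+i\delta_n)z_n+\delta_n(\varepsilon G_n+r_n),\qquad|r_n|\le6\varepsilon^2(1+|z_n|).\tag{18}
$$
The equilibrium population is a fixed point of (16). By the same computation its mean satisfies $|z|\le\varepsilon+6\varepsilon^2(1+|z|)$, so $|z|\le\frac12$ for small $\varepsilon$.

If $\varepsilon\le1/18$, then (18) also gives
$$
\min(|z_{n+1}|,2)\ge\min(|z_n|,2)-2\varepsilon\delta_n.\tag{19}
$$

**Step 3: the outward force.** For $z\in\mathbb C$, define
$$
b_z=N((1+i)z,I),\qquad\mu_z=\int_0^\infty e^{-u}\,b_{e^{-iu}z}\,du,\qquad G(z)=\iint\nabla\psi(x-y)\,b_z(dx)\,\mu_z(dy).
$$
In dimension two, $\psi*N(0,2I)(w)=\frac13e^{-|w|^2/6}$. With $w_u=(1+i)(1-e^{-iu})z$, this gives
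$$
G(z)=-\frac19\int_0^\infty e^{-u}\,w_u\,e^{-|w_u|^2/6}\,du .
$$
Put $\phi(u)=1-\cos u$ and $q=\frac23|z|^2$. Then $|w_u|^2/6=q\phi(u)$ and $z\cdot w_u=|z|^2(\phi-\phi')(u)$. Integrating the term containing $\phi'$ by parts, we obtain, for $z\ne0$,
$$
z\cdot G(z)=\frac16\int_0^\infty e^{-u}\Big(1-(1+q\phi(u))e^{-q\phi(u)}\Big)du>0 .
$$
Let $\Gamma>0$ be the minimum of this expression over $1\le|z|\le3$, and put $\tau=5/\Gamma$. These numbers do not depend on $\varepsilon$. Assume from now on that $2\varepsilon(\tau+1)\le\frac12$.

**Step 4: growth over a block.** We claim that, for all small $\varepsilon$,
$$
\tfrac32\le|z_k|\le2\quad\text{and}\quad\tau\le t_l-t_k\le\tau+1\quad\Longrightarrow\quad|z_l|>|z_k|.\tag{20}
$$
In this step, sums run over $k\le n<l$. Constants and $o(1)$ terms, as $\varepsilon\to0$, depend only on $\tau$. In particular, they are uniform in $p$, in the step sizes and in $\mu^k$.

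By (18) and (19), $1\le|z_n|\le C$ throughout the block. Squaring (18) and summing gives
$$
|z_l|^2-|z_k|^2\ge\tfrac12\sum\delta_n^2+2\varepsilon\sum\delta_n\,z_n\cdot G_n-C\varepsilon^2.\tag{21}
$$
Here the cross term $2\varepsilon\delta_n^2(iz_n)\cdot G_n$ has been absorbed into $\delta_n^2|z_n|^2$. The last two terms of (21) together are at least $-C_3\varepsilon$ for some constant $C_3$. So (20) holds if $\sum\delta_n^2>2C_3\varepsilon$.

Suppose instead that $\sum\delta_n^2\le2C_3\varepsilon$. Then every step in the block is $o(1)$. Uniformly for $k\le j\le n\le l$, we have
$$
\prod_{h=j}^{n-1}(1-\delta_h)=e^{-(t_n-t_j)}+o(1),\qquad z_j=e^{-i(t_n-t_j)}z_n+o(1),
$$
where the second relation follows from (18).

Since $0\le\psi*\mu^j\le1$, (17) gives $\|b^j-b_{z_j}\|_{TV}=o(1)$. The map $z\mapsto b_z$ is Lipschitz in total variation. Iterating (16) therefore produces a Riemann sum, and
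$$
\Big\|\mu^n-e^{-(t_n-t_k)}\mu^k-\int_0^{t_n-t_k}e^{-u}\,b_{e^{-iu}z_n}\,du\Big\|_{TV}=o(1).
$$
Hence $\|\mu^n-\mu_{z_n}\|_{TV}\le2e^{-(t_n-t_k)}+o(1)$. Since $|\nabla\psi|\le1$ and $1\le|z_n|\le2+o(1)$,
$$
z_n\cdot G_n\ge\Gamma-4e^{-(t_n-t_k)}-o(1).
$$
Summing gives $\sum\delta_n\,z_n\cdot G_n\ge\Gamma\tau-4-o(1)=1-o(1)$. So the right side of (21) is positive for small $\varepsilon$. This proves (20).

**Step 5: conclusion.** Split the indices into consecutive blocks, ending each block as soon as its steps sum to at least $\tau$. If $\sum\delta_n<\infty$, the last block never ends. By (19), $\min(|z_n|,2)$ decreases by at most $\frac12$ within any block.

The first block starts at modulus at least $2$. If a block starts at modulus at least $2$, the next one starts at modulus at least $\frac32$. If a block starts with modulus in $[\frac32,2]$, the same conclusion follows from (20). So every block starts at modulus at least $\frac32$, and $|z_n|\ge1$ for all $n$. ∎
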